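\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sd}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\setminus}

\title{\textbf{Cuts of bounded rank and homogeneous pairs\\ in near-linear time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank of a cut of a graph is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between its two sides. Modules and splits give cuts of rank at most one, and they can be found in linear time. For larger ranks, the known algorithms enumerate tuples of vertices. We show that near-linear time suffices for every fixed rank. For fixed $k$ and $q$, a randomized algorithm running in $O((n+m)\log^{q+3}n)$ time either finds a cut of rank at most $k$ with at least $q$ vertices on each side, or concludes that no cut of rank at most $k$ has $q2^{kq}$ vertices on each side. Some gap between the two thresholds is necessary unless $\mathsf{FPT}=\mathsf{W[1]}$. For homogeneous pairs, the two-class version of modules, we obtain an algorithm without any gap. It runs in $O((n+m)\log^6 n)$ time, where the best previous bound was $O(n^2m)$.
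\end{abstract}

\section{Introduction}

Dividing a graph in two is useful when the edges between the two parts have a short description. Let $A$ be the adjacency matrix over $\mathrm{GF}(2)$ of a graph $G=(V,E)$ with $n$ vertices and $m$ edges. The \emph{rank} of a cut $(X,Y)$ is the rank of the submatrix $A[X,Y]$. If this rank is $r$, there are sets $X_0\subseteq X$ and $Y_0\subseteq Y$ of $r$ vertices each such that
\begin{equation}\label{eq_glue}
A[X,Y]=A[X,Y_0]\;A[X_0,Y_0]^{-1}\;A[X_0,Y].
\end{equation}
So $G$ is determined by its induced subgraphs $G[X\cup Y_0]$ and $G[Y\cup X_0]$. For $r=1$ this is the split composition~\cite{Cun82}, and the substitution of a module for a vertex is a special case of it.

Many other decompositions use cuts of small rank. Homogeneous pairs~\cite{CS87} and $2$-joins, which come from the theory of perfect graphs, have rank at most two. A vertex separator of size $k$ gives a cut of rank at most $k$. Rank-width is defined through such cuts~\cite{OS06}, and the connectivity function of a binary matroid is the cut-rank function of its fundamental graph~\cite{Oum05}.

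At rank one, the search for linear-time algorithms has been successful. This paper shows that, up to logarithmic factors, the same running time is possible at every fixed rank and in every graph. We give three randomized algorithms.
\begin{itemize}
\item For fixed $k$ and $q$, in $O((n+m)\log^{q+3}n)$ time, we find a cut of rank at most $k$ with at least $q$ vertices on each side, provided some cut of rank at most $k$ has at least $q2^{kq}$ vertices on each side (Theorem~\ref{th_main}). With a single threshold, the problem is $\mathsf{W[1]}$-hard (Proposition~\ref{prop_hard}).
\item For fixed $k$, in $O((n+m)\log^2 n)$ time, we find a cut of minimum rank between two given vertex sets, if that rank is at most $k$ (Theorem~\ref{th_terminal}).
\item In $O((n+m)\log^6n)$ time, we find a homogeneous pair or decide that there is none (Theorem~\ref{th_pairs}).
\end{itemize}
The first two results also apply to a binary matroid given by a standard representation, with $m$ the number of non-zero entries.

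\subsection{Previous algorithms}

\paragraph{The refinement paradigm.}
The modular decomposition can be computed in linear time~\cite{CH94,MS99}, and so can the split decomposition~\cite{Dah00,CMR12}. Our starting point is the algorithm of Corneil, Habib, Paul and Tedder~\cite{CHPT}. It sorts the vertices with LexBFS and then refines recursively computed trees by neighbourhoods. Refinement works because a single outside vertex that distinguishes two vertices of a set shows that this set is not a module. At rank two, such a vertex no longer shows anything.

\paragraph{The enumeration paradigm.}
At higher ranks, one guesses a few vertices on each side and propagates the consequences. Homogeneous pairs were found in this way in $O(n^3m)$ time by Everett, Klein and Reed~\cite{EKR97}, and in $O(n^2m)$ time by Habib, Mamcarz and de Montgolfier~\cite{HMM14}. The bound $O(n^2m)$ also holds for $2$-joins~\cite{CHTV12}. For general $k$, the cuts of rank at most $k$ have a description of polynomial size, whose degree depends on $k$~\cite{LowRank}. We know of no earlier algorithm for the problem of Theorem~\ref{th_main} whose running time is a polynomial of degree independent of $k$ and $q$. The fast algorithms for rank-width and branch-width~\cite{KS24,KO26} do not solve it, since a graph of large width may well have cuts of small rank.

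\paragraph{The augmentation paradigm.}
A cut of minimum rank between two given sets can be found by matroid intersection or by blocking sequences~\cite{Tru92,Gee95}. Oum~\cite{Oum08} does so in cubic time for sets of bounded size. An augmentation is performed by pivoting, which can make a sparse matrix dense. Ordinary vertex cuts do not have this difficulty. For them, Forster et al.~\cite{FNSYY20} reach near-linear time by searching only near a random vertex and augmenting towards a random explored vertex. The formulation with two thresholds also comes from the study of vertex cuts~\cite{LRSZ18}.

\subsection{Tries and certified searches: a mixed paradigm}

Two tasks have to be solved. The first is to find a \emph{seed}, that is, $q$ vertices on the small side $X$ of an unknown cut. We sort the rows of $A$ into a trie. Two vertices of $X$ with the same neighbours outside $X$ part in the trie at a column that belongs to $X$. At least one of them then takes a light edge, and a row takes only $O(\log n)$ light edges. Iterating this argument replaces the $n^q$ possible seeds by polylogarithmically many per vertex. Branching on light edges is borrowed from the errata tries of Cole, Gottlieb and Lewenstein~\cite{CGL04}.

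The second task is to grow a seed into a cut, in time that depends essentially on $X$ alone. We augment without pivoting. A lower bound $r$ on the rank is recorded by an induced subgraph, called a \emph{certificate}, whose vertices are ordered so that all prefix cuts have bounded rank. A finite automaton can then answer questions about the certificate. A search guided by these answers either finds a cut of rank $r$ or extends the certificate to one for $r+1$, and the order of the search provides the new vertex order. We make this search local by the random choice of~\cite{FNSYY20}, and we use fingerprints to avoid reading long adjacency lists.

\subsection{Organization of the paper}

Section~\ref{sec_prelim} fixes the notation and presents two data structures. Section~\ref{sec_seeds} describes the preprocessing step, which computes the seeds. Section~\ref{sec_local} grows a seed into a cut. The full algorithm is assembled in Section~\ref{sec_full}, and Section~\ref{sec_pairs} deals with homogeneous pairs.

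\section{Preliminaries}\label{sec_prelim}

\subsection{Basic concepts}

\paragraph{Graphs and cuts.}
Graphs are finite, simple and undirected. We take $V=\{1,\dots,n\}$ and keep the adjacency lists sorted, so that an adjacency test takes $O(\log n)$ time. We write $X+u$ for $X\cup\{u\}$, and $\vol(X)=\sum_{u\in X}(1+\deg u)$. For disjoint sets $X$ and $Y$, let $\rho(X,Y)$ be the rank of $A[X,Y]$, and let $\rho(X)=\rho(X,V\sm X)$. We identify a cut with one of its sides. If $S$ and $T$ are disjoint, an \emph{$(S,T)$-cut} is a set $X$ with $S\subseteq X\subseteq V\sm T$. We use the submodular inequality for the ranks of submatrices (see~\cite{Tru92,OS06}):
\begin{equation}\label{eq_sub}
\rho(X\cup X',Y\cap Y')+\rho(X\cap X',Y\cup Y')\le\rho(X,Y)+\rho(X',Y').
\end{equation}

Two vertices \emph{agree outside} $W$ if they have the same neighbours in $V\sm W$. Two vertices of $X$ that agree outside $X$ are \emph{$X$-equivalent}. The equivalence classes are the \emph{classes of $X$}, and there are at most $2^{\rho(X)}$ of them.

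\paragraph{Complexity.}
We work on a RAM with words of $\Theta(\log n)$ bits. The constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are computable functions of the parameters that we declare fixed. Graphs with fewer vertices than such a constant are handled by exhaustive search. \emph{With high probability} means with probability at least $1-n^{-d}$, for any prescribed constant $d$.

\subsection{Fingerprints}

In the manner of~\cite{KR87}, every vertex $y$ receives an independent uniform string $h(y)$ of $\Theta(\log n)$ bits. The \emph{fingerprint} $h(W)$ of a set $W$ is the exclusive or of the strings of its members. Fingerprints are only used to test whether a set is empty, or whether two sets are equal. The execution in which all these tests are answered correctly does not depend on $h$, and it makes polynomially many tests. With high probability the actual execution therefore coincides with it. \emph{From now on we assume that all the tests are answered correctly.}

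We store the fingerprints of all prefixes of all adjacency lists. Other sets are stored in balanced search trees, with the fingerprint of each subtree.

\begin{lemma}\label{lem_first}
Let $W$ be the symmetric difference of $O(1)$ sets, each of which is a neighbourhood or is stored in a search tree. In $O(\log^2n)$ time we can find the smallest vertex of $W$, or report that $W$ is empty.
\end{lemma}
\begin{proof}
For any $j$, the fingerprint of $W\cap\{1,\dots,j\}$ is obtained in $O(\log n)$ time. Use binary search on $j$.
\end{proof}

\subsection{Layouts of bounded width}

A \emph{layout} of $I\subseteq V$ is a linear order on $I$. Its \emph{width} is the maximum of $\rho(B,I\sm B)$ over its prefixes $B$. The next lemma applies the standard way of maintaining a regular property of a word under changes of letters (see~\cite{BPV04}).

\begin{lemma}\label{lem_word}
Fix $w$ and $r$. Suppose we are given $G[I]$, a layout of $I$ of width at most $w$, and disjoint sets $S_I,T_I\subseteq I$. In time linear in the size of $G[I]$, we can build a structure that stores two sets $Z,M\subseteq I$, initially empty. Let $\F$ be the family of the sets $Z'$ such that $Z\cup S_I\subseteq Z'\subseteq I\sm T_I$ and such that $A[Z',I\sm Z']$, with the indicator vector of $M\sm Z'$ appended as a row, has rank at most $r$. Each of the following operations takes $O(\log n)$ time:
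\begin{enumerate}
\item insert or delete a vertex of $Z$ or of $M$;
\item decide whether $\F$ is empty;
\item if $\F\ne\emptyset$, return the first vertex of $(\bigcap\F)\sm Z$ in the layout, or report that there is none.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_p$ be the layout. Let $\mathcal P_i$ be the partition of $\{v_1,\dots,v_i\}$ according to neighbourhoods in $\{v_{i+1},\dots,v_p\}$. It has at most $2^w$ parts, which we number. We form a word whose $i$-th letter records the part of $\mathcal P_i$ containing $v_i$, the inclusion map from $\mathcal P_{i-1}$ to $\mathcal P_i$, the parts of $\mathcal P_{i-1}$ adjacent to $v_i$, and the membership of $v_i$ in $S_I$, $T_I$, $Z$ and $M$. The alphabet is fixed. We obtain $\mathcal P_{i-1}$ from $\mathcal P_i$ by deleting $v_i$ and refining by $N(v_i)$, so the word is computed in linear time.

For $i<j$, the adjacency of $v_i$ and $v_j$ is decided by following the part of $v_i$ through the inclusion maps up to position $j-1$. It is thus definable on the word in monadic second-order logic. Having rank at most $r$ is a first-order condition, namely that no submatrix of order $r+1$ is non-singular. Hence ``$\F$ is empty'' and ``$v$ is the first vertex of $(\bigcap\F)\sm Z$'' are definable. By B\"uchi's theorem~\cite{Buc60}, each is recognized by a computable finite automaton. The second automaton reads the word with the position of $v$ designated.

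Build a balanced binary tree on the positions. A node stores, for each automaton, the transformation of states induced by its factor of the word. For the second automaton, it also stores the set of transformations that arise when exactly one position of the factor is designated. These data have constant size and are computed from those of the children. So an update recomputes one path to the root, the second operation is answered at the root, and the third is answered by descending from the root.
\end{proof}

\section{Preprocessing step: seeds}\label{sec_seeds}

\subsection{Items and hints}

Fix an integer $\ell$. Let $\K$ be a family of polynomially many non-empty vertex sets, each of size at most $\ell$. We want to compare the rows of two such sets while ignoring the columns of the sets themselves. To this end we try all possible values in these columns.

\begin{definition}
An \emph{item} of $K\in\K$ is a triple $(K,a,\beta)$, where $a=(a_1,\dots,a_\ell)$ is a list of vertices of $K$, possibly with repetitions, and $\beta$ is a map from $K$ to $\{0,1\}^\ell$. The item is \emph{covering} if every vertex of $K$ occurs in $a$. The \emph{string} of the item has one letter for each position $y\in V$. This letter is $\beta(y)$ if $y\in K$, and $(A[a_1,y],\dots,A[a_\ell,y])$ otherwise.
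\end{definition}

Each set has $O(1)$ items. The \emph{trie of $\K$} is the compressed trie of the strings of all these items. Items with equal strings share a leaf, and every branching node is labelled by the position at which it branches. At each branching node, one child with the largest number of leaves below it is \emph{heavy}. The edges to the other children are \emph{light}.

\begin{definition}
A vertex $z$ is a \emph{hint} for $K$ if the string of some item of $K$ takes a light edge at a node labelled $z$.
\end{definition}

\begin{lemma}\label{lem_trie}
Every set of $\K$ has $O(\log n)$ hints. The trie and all hints can be computed in $O(|\K|\log^3n)$ time.
\end{lemma}
\begin{proof}
A light edge at least halves the number of leaves below, which gives the first claim. Each coordinate of a string is the indicator vector of a neighbourhood, changed in at most $\ell$ positions. By Lemma~\ref{lem_first}, the first difference between two strings is found in $O(\log^2n)$ time. We sort the strings and build the trie from the first differences between consecutive strings. A traversal that keeps the current light edges on a stack lists the hints.
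\end{proof}

\begin{lemma}\label{lem_hint}
Let $X\subseteq V$, and let $K,K'\in\K$ be subsets of $X$. Let $a$ and $a'$ be lists from $K$ and $K'$ such that $a_i$ and $a'_i$ are $X$-equivalent for every $i$. Then at least one of the following holds:
\begin{enumerate}
\item some vertex of $X\sm(K\cup K')$ is a hint for $K$ or for $K'$;
\item there are items $(K,a,\beta)$ and $(K',a',\beta')$ with equal strings.
\end{enumerate}
\end{lemma}
\begin{proof}
On $K\cap K'$, let $\beta$ and $\beta'$ be zero. On $K\sm K'$, let $\beta$ copy the letters of the second string. On $K'\sm K$, let $\beta'$ copy the letters of the first string. The two strings now coincide on $K\cup K'$, and by hypothesis they coincide outside $X$. If they are different, their first difference is at a vertex $z\in X\sm(K\cup K')$. They then part at a node labelled $z$, where at least one of them takes a light edge.
\end{proof}

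\subsection{Computing the seeds}

Fix $q\ge2$ and take $\ell=q$. Algorithm~\ref{alg_seeds} grows sets from every vertex $x$, one hint at a time. When many sets have equal strings there may be no hint to follow, so it takes their union instead. The resulting seed need not lie inside the unknown side $X$, but it can be added to $X$ without harm.

\begin{definition}
A set $S$ \emph{fits} $X$ if every vertex of $S$ agrees outside $X\cup S$ with some vertex of $X$.
\end{definition}

Every subset of $X$ fits $X$. If $S$ fits $X$, then $\rho(X\cup S)\le\rho(X)$, and $X\cup S$ has no more classes than $X$.

\begin{algorithm}[ht]
\small
\KwIn{A graph $G$.}
\KwOut{For every vertex $x$, a list $\Sd(x)$ of seeds.}
for every $x$, set $\K_1(x)\leftarrow\{\{x\}\}$; all other lists start empty\;
\For{$j=1$ \KwTo $q-1$}{
 build the trie of $\bigcup_x\K_j(x)$\;
 for every leaf, let $U$ be the union of the sets of its covering items\;
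 for every leaf with $|U|\ge q$, choose covering items of the leaf whose sets have a union $U_0$ with $q\le|U_0|<2q$\;
 \ForEach{vertex $x$ and set $K\in\K_j(x)$}{
  add $K+z$ to $\K_{j+1}(x)$ for every hint $z\notin K$ for $K$\;
  \ForEach{leaf that carries a covering item of $K$}{
   \lIf{$|U|<q$}{add $K+z$ to $\K_{j+1}(x)$ for every $z\in U\sm K$}
   \lElse{add $K\cup U_0$ to $\Sd(x)$}
  }
 }
}
for every $x$, add the sets of $\K_q(x)$ to $\Sd(x)$\;
\caption{Seeds}\label{alg_seeds}
\end{algorithm}

\begin{lemma}\label{lem_seeds}
Let $k\ge1$ and $\rho(X)\le k$. The number of vertices $x\in X$ such that no seed of $\Sd(x)$ fits $X$ is less than $q2^{kq}$.
\end{lemma}
\begin{proof}
Call these vertices \emph{bad}. For a bad vertex $x$, let its \emph{level} be the largest $j$ such that $\K_j(x)$ contains a subset $K_x$ of $X$. Then $1\le j<q$, $|K_x|=j$ and $x\in K_x$. List the vertices of $K_x$ in any order, repeating the last one to reach length $q$. The \emph{signature} of $x$ is the sequence of the classes of $X$ that contain the listed vertices. At level $j$ there are at most $2^{kj}$ signatures.

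Suppose that more than $j2^{kj}$ bad vertices have level $j$. A given set is $K_x$ for at most $j$ of them. So two of them, $x$ and $x'$, have the same signature and satisfy $K_x\ne K_{x'}$. Apply Lemma~\ref{lem_hint} to their lists $a$ and $a'$.

In its first case, $\K_{j+1}(x)$ or $\K_{j+1}(x')$ contains a subset of $X$, contrary to the definition of the level. In its second case, covering items of $K_x$ and $K_{x'}$ share a leaf. If $|U|<q$ for this leaf, take $z\in K_{x'}\sm K_x$. Then $K_x+z\in\K_{j+1}(x)$, which is the same contradiction. Otherwise $S=K_x\cup U_0$ belongs to $\Sd(x)$. Every $u\in U_0$ is the $i$-th entry, for some $i$, of the list of an item of this leaf whose set is contained in $U_0$. As the strings are equal, $u$ agrees with $a_i\in X$ outside $S$. So $S$ fits $X$, and $x$ is not bad.

The number of bad vertices is therefore at most $\sum_{j<q}j2^{kj}<q2^{kq}$.
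\end{proof}

\begin{lemma}\label{lem_seeds_time}
Algorithm~\ref{alg_seeds} runs in $O(m+n\log^{q+1}n)$ time. Every list $\Sd(x)$ has $O(\log^{q-1}n)$ seeds, and every seed has between $q$ and $3q$ vertices.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_trie} and induction, $|\K_j(x)|=O(\log^{j-1}n)$. The largest trie is built on $O(n\log^{q-2}n)$ sets, and each set $U_0$ is chosen greedily.
\end{proof}

\section{From a seed to a cut}\label{sec_local}

Throughout this section, $S$ and $T$ are disjoint vertex sets and $r$ is at most the fixed integer $k$.

\subsection{Certificates and tight pairs}

\begin{definition}
Let $I\subseteq V$. A pair $(X,Y)$ of disjoint vertex sets is \emph{admissible} for $I$ if $I\subseteq X\cup Y$, $S\cap Y=\emptyset$ and $T\cap X=\emptyset$. The set $I$ is an \emph{$r$-certificate} for $(S,T)$ if every admissible pair has rank at least $r$. An admissible pair of rank exactly $r$ is then called \emph{tight}.
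\end{definition}

The empty set is a $0$-certificate. If an $r$-certificate exists, every $(S,T)$-cut has rank at least $r$. Our $r$-certificates will come with a layout of width at most $w_r$, where $w_0=0$ and $w_{r+1}=2w_r+2r+2$.

\begin{lemma}\label{lem_tight}
Let $I$ be an $r$-certificate, and let $(X,Y)$ and $(X',Y')$ be tight pairs.
\begin{enumerate}
\item The pairs $(X\cup X',Y\cap Y')$ and $(X\cap X',Y\cup Y')$ are tight.
\item Deleting vertices that are not in $I$ from $X$ or $Y$ leaves a tight pair.
\item On the rows $X$, the columns of $Y$ are spanned by the columns of $I\sm X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two pairs in (1) are admissible, so each has rank at least $r$. By~\eqref{eq_sub}, their ranks sum to at most $2r$. The deletion in (2) preserves admissibility and cannot increase the rank. By (2), $\rho(X,I\sm X)=\rho(X,Y)$, which gives (3).
\end{proof}

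\subsection{The certified search}

Algorithm~\ref{alg_search} builds a set $X$ of vertices that every $(S,T)$-cut of rank $r$ must contain. A vertex is \emph{reached} once it has been put in $X$ or in the queue, and $R$ denotes the set of reached vertices. Vertices of $I$ never enter the queue. An iteration of the main loop is the \emph{round} of $x$. The first round is that of a dummy symbol $\bot$, with the convention $Z'+\bot=Z'$. The least set on line~\ref{line_least} exists by Lemma~\ref{lem_tight}(1).

\begin{algorithm}[ht]
\small
\KwIn{An $r$-certificate $I$ for $(S,T)$, with a layout of width at most $w_r$.}
\KwOut{An $(S,T)$-cut of rank $r$, or a failure.}
$X\leftarrow\emptyset$ and $x\leftarrow\bot$; put the vertices of $S\sm I$ in a queue, with parent $\bot$\;
\While{true}{
 $Z\leftarrow X\cap I$\;
 let $Z'$ be the least set with $Z\subseteq Z'\subseteq I$ such that $(Z'+x,\,I\sm Z')$ is tight; if there is no such set, \textbf{fail at} $x$\nllabel{line_least}\;
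 \For{$u=x$ (unless $x=\bot$), and then for each $u\in Z'\sm Z$ in layout order}{
  add $u$ to $X$; if $u\in I$, its parent is $x$\;
  put in the queue, with parent $x$, every vertex of $V\sm R$ whose column on the rows $X$ is not spanned by the columns of $I\sm X$\nllabel{line_column}\;
 }
 \lIf{the queue is empty}{\Return $X$}
 remove a vertex from the queue and call it $x$\;
}
\caption{Certified search}\label{alg_search}
\end{algorithm}

\begin{lemma}\label{lem_invariant}
At the end of every completed round, $(X,V\sm R)$ is tight. In particular, a returned set is an $(S,T)$-cut of rank $r$. Moreover, $\rho(X,I\sm X)\le w_r+2r+1$ at all times.
\end{lemma}
\begin{proof}
Consider the round of $x$. Let $X_0$ be the value of $X$ at its start, and let $X^+=X_0\cup(Z'+x)$. The pair $(X^+,I\sm Z')$ is tight. In the first round this is the choice of $Z'$. In a later round, $(X_0,I\sm Z)$ is tight by induction, and we apply Lemma~\ref{lem_tight}(1). At the end of the round $X=X^+$ and $S\subseteq R$. By line~\ref{line_column}, all columns of $V\sm R$ are spanned by those of $I\sm X$. So $(X,V\sm R)$ is tight. If the queue is empty, then $R=X$.

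During the round, $X$ consists of $X_0$, possibly $x$, and an initial segment $B$ of $Z'\sm Z$. On the columns $I\sm Z'$, the rows $X\subseteq X^+$ have rank at most $r$. The other columns of $I\sm X$ form the set $Z'\sm(Z\cup B)$, which follows $B$ in the layout. On these columns the rows $X_0$ have rank at most $r$, the row $x$ has rank at most $1$, and the rows $B$ have rank at most $w_r$.
\end{proof}

Line~\ref{line_column} looks at all the rows of $X$. The next lemma shows that a single vertex, the parent, is nevertheless enough to explain each decision.

\begin{lemma}\label{lem_force}
Let $v$ be a reached vertex with parent $x$, and let $(X',Y')$ be a tight pair. If $x\in X'$ or $x=\bot$, then $v\notin Y'$.
\end{lemma}
\begin{proof}
This is clear for $v\in S$. So assume that $v$ is reached during the round of $x$ and, for a contradiction, that $v\in Y'$. If $x=\bot$, put $(X_1,Y_1)=(X',Y')$. Otherwise, let $(X_0,Y_0)$ be the value of $(X,V\sm R)$ at the end of the previous round, and put $(X_1,Y_1)=(X_0\cup X',Y_0\cap Y')$. In both cases $(X_1,Y_1)$ is tight and $v\in Y_1$.

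The set $X_1\cap I$ is a candidate on line~\ref{line_least}, so it contains $Z'$. Hence $X\subseteq X_1$ throughout the round, and $v$ is not added to $X$. By Lemma~\ref{lem_tight}(3), the column of $v$ on the rows $X_1$ is spanned by the columns of $I\sm X_1$. Its restriction to the rows $X$ is thus spanned by the columns of $I\sm X$, and $v$ is not put in the queue either. This is a contradiction.
\end{proof}

\subsection{Augmenting a certificate}

For a reached vertex $t$, let $P(t)$ consist of $t$, its parent, the parent of its parent, and so on, excluding $\bot$. Let $P(\bot)=\emptyset$.

\begin{lemma}\label{lem_augment}
Suppose that the search fails at $t$, and put $T'=T$; or that it is interrupted at any moment, that $t\in R\sm S$, and put $T'=T+t$. Then $I'=I\cup P(t)$ is an $(r+1)$-certificate for $(S,T')$. Moreover, the following layout of $I'$ has width at most $w_{r+1}$: first $X\cap I'$ in order of addition to $X$, then $t$ if it is a vertex not in $X$, then $I\sm X$ in the order of the old layout.
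\end{lemma}
\begin{proof}
If the search fails at $\bot$, there is no tight pair, so $I$ is already an $(r+1)$-certificate and its layout is unchanged. Assume that $t\ne\bot$.

Let $(X',Y')$ be a pair of rank at most $r$ that is admissible for $I'$ with respect to $(S,T')$. It is tight for $I$ with respect to $(S,T)$, and $P(t)\subseteq X'\cup Y'$. Applying Lemma~\ref{lem_force} along $P(t)$ gives $t\in X'$. After an interruption, this contradicts $t\in T'$. After a failure, Lemma~\ref{lem_tight} shows that $Z\cup(X'\cap I)$ was a candidate on line~\ref{line_least}, which is also a contradiction. So $I'$ is an $(r+1)$-certificate.

A vertex is added to $X$ before any of its children is reached. It follows that, at any time, at most one vertex of $P(t)$ is reached but not in $X$. It also follows that $P(t)\sm\{t\}\subseteq X$ when the search stops, so the layout lists all of $I'$.

Consider a prefix that ends with a vertex $u$ added to $X$. Look at the moment when line~\ref{line_column} is completed for $u$, or at the interruption if it comes first. The prefix is then $X\cap I'$. In the first case, the unreached columns are spanned by those of $I\sm X$. In the second case, every vertex of $P(t)$ has been reached. In both cases, the columns of $I'\sm X$ are spanned by those of $I\sm X$ and at most one more. By Lemma~\ref{lem_invariant}, the prefix has rank at most $w_r+2r+2$.

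Any other prefix is contained in $(X+t)\cup B$ for an initial segment $B$ of $I\sm X$, and the corresponding suffix is $I\sm(X\cup B)$. Its rank is at most $(w_r+2r+1)+1+w_r=w_{r+1}$.
\end{proof}

\subsection{Complexity of the search}

A few vertices on the small side of a cut may have very large degree, and we cannot afford to read their lists once for each seed. For an integer $\nu\ge1$, we therefore use the capped weights
\[
\wt_\nu(u)=\min\{1+\deg u,\ \nu\},\qquad \wt_\nu(W)=\sum_{u\in W}\wt_\nu(u).
\]

\begin{lemma}\label{lem_search_time}
Suppose that $|S|+|T|$ and $\wt_\nu(I)$ are $O(\nu)$. As long as $\wt_\nu(R)=O(\nu)$, Algorithm~\ref{alg_search} has used $O(\nu\log^2n)$ time.
\end{lemma}
\begin{proof}
We keep $S$, $T$, $I$ and $R$ in search trees. Each has $O(\nu)$ vertices. By scanning the smaller of the two sets involved, we can list $N(u)\cap I$ or $N(u)\cap R$ in $O(\wt_\nu(u)\log n)$ time.

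\emph{Line~\ref{line_least}.} We compute $G[I]$ and build the structure of Lemma~\ref{lem_word}, with $S_I=S\cap I$ and $T_I=T\cap I$. If $x\in T$, the round fails. Otherwise we set $M=N(x)\cap I$, or $M=\emptyset$ if $x=\bot$. Then $\F$ is the family of candidates for $Z'$. We obtain the vertices of $Z'\sm Z$ one at a time and in layout order, inserting each into the stored set $Z$. These insertions do not change the least member of $\F$. The cost is $O(\wt_\nu(x)\log n)$ for the round, plus $O(\log n)$ for each vertex obtained.

\emph{Line~\ref{line_column}.} We maintain a set $D\subseteq X$ whose rows span the rows of $X$ on the columns $V\sm R$. When $u$ is added to $X$, we add it to $D$. Then, while the rows of some non-empty $C\subseteq D$ sum to zero on $I\sm X$, we do the following. We put in the queue all the vertices of $V\sm R$ at which this sum is non-zero, and we delete one vertex of $C$ from $D$.

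The sum shows that the queued columns are not spanned by those of $I\sm X$. Once they have left $V\sm R$, the deleted row is redundant. When the loop ends, the rows of $D$ are independent on $I\sm X$, so the columns of $I\sm X$ span all the remaining columns. Thus line~\ref{line_column} is executed exactly. By Lemma~\ref{lem_invariant}, $|D|\le w_r+2r+2$ at all times.

For each $b\in D$ we store the fingerprint of $N(b)\cap(I\sm X)$ and a search tree for $N(b)\cap R$. These are built in $O(\wt_\nu(b)\log n)$ time, and updated in $O(\log n)$ time whenever a vertex is reached. A set $C$ is found by trying the $O(1)$ subsets of $D$. The support of its sum on $V\sm R$ is the symmetric difference of the sets $N(b)$ and $N(b)\cap R$, for $b\in C$. By Lemma~\ref{lem_first}, its vertices are found one at a time, in $O(\log^2n)$ time each. Since each set $C$ removes a vertex from $D$, at most $|X|$ such sets are processed in total.
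\end{proof}

\subsection{The local algorithm}

Algorithm~\ref{alg_local} repeats the search for $r=0,\dots,k$. It has a second fixed parameter $\gamma\ge1$.

\begin{algorithm}[ht]
\small
\KwIn{Disjoint sets $S$ and $T$, and an integer $\nu$ with $|S|+|T|=O(\nu)$.}
\KwOut{An $(S,T)$-cut of rank at most $k$, or nothing.}
$I\leftarrow\emptyset$\;
\For{$r=0$ \KwTo $k$}{
 run Algorithm~\ref{alg_search}, interrupting it as soon as $\wt_\nu(R)>2(k+1)\gamma\nu$\;
 \lIf{it returns a set $X$}{\Return $X$}
 \eIf{it is interrupted}{
  draw $t\in R$ with probability proportional to $\wt_\nu(t)$\;
  \lIf{$t\in S$}{\Return nothing}
  $T\leftarrow T+t$\;
 }{let $t$ be the vertex, or $\bot$, at which it fails\;}
 $I\leftarrow I\cup P(t)$, with the layout of Lemma~\ref{lem_augment}\;
}
\Return nothing\;
\caption{Local cut}\label{alg_local}
\end{algorithm}

\begin{lemma}\label{lem_local}
Algorithm~\ref{alg_local} runs in $O(\nu\log^2n)$ time, and any set it returns is an $(S,T)$-cut of rank at most $k$. If some $(S,T)$-cut $X^*$ satisfies $\rho(X^*)\le k$ and $\wt_\nu(X^*)\le\gamma\nu$, then it returns a set with probability at least $1/2$.
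\end{lemma}
\begin{proof}
By Lemma~\ref{lem_augment}, iteration $r$ starts with an $r$-certificate for the current sets $S$ and $T$. A vertex has weight at most $\nu$, so $\wt_\nu(R)=O(\nu)$ in each search. As $P(t)\subseteq R$, we also have $\wt_\nu(I)=O(\nu)$. The first sentence follows from Lemmas~\ref{lem_invariant} and~\ref{lem_search_time}.

Each draw falls in $X^*$ with probability less than $1/(2(k+1))$. So with probability at least $1/2$, none of them does. In that case no drawn vertex is in $S$, and $X^*$ remains an $(S,T)$-cut as $T$ grows. There is then no $(k+1)$-certificate, so one of the searches returns a set.
\end{proof}

\begin{theorem}\label{th_terminal}
Fix $k$. Given a graph and disjoint vertex sets $S$ and $T$, in $O((n+m)\log^2n)$ time and with high probability, we can find an $(S,T)$-cut of minimum rank or correctly report that all $(S,T)$-cuts have rank greater than $k$.
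\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg_local} with $\nu=\vol(V)$ and $\gamma=1$. No search is interrupted. A cut returned in iteration $r$ has rank $r$, and the current $r$-certificate shows that this is the minimum. If nothing is returned, the last set $I$ is a $(k+1)$-certificate.
\end{proof}

\section{Sampling step and full algorithm}\label{sec_full}

\subsection{Sampling the seeds}

It remains to decide which seeds to grow, and how far. Fix $k$, $q$ and $c$. Suppose that every vertex $x$ has a list $\Sd(x)$ of at most $\lambda$ seeds, each with at most $c$ vertices. Let $T_0$ be a set of at most one vertex; it will be non-empty only in Section~\ref{sec_pairs}.

\begin{algorithm}[ht]
\small
\KwIn{A graph $G$, the lists $\Sd(x)$ and the set $T_0$.}
\KwOut{A cut of rank at most $k$, or nothing.}
\ForEach{power of two $\nu\le2\vol(V)$}{
 \For{$\Theta(\lambda\log n\cdot\vol(V)/\nu)$ trials}{
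  draw $x\in V$ with probability proportional to $1+\deg x$\;
  draw $S$ uniformly from $\Sd(x)$, skipping the trial if this list is empty\;
  let $T$ consist of $T_0$ and a uniform random set of $q$ vertices of $V\sm T_0$\;
  if $S\cap T=\emptyset$, run Algorithm~\ref{alg_local} on $(S,T,\nu)$ with $\gamma=2c+1$\;
  \lIf{it returns a set $X$}{\Return $X$}
 }
}
\Return nothing\;
\caption{Global cut}\label{alg_global}
\end{algorithm}

\begin{lemma}\label{lem_global}
Algorithm~\ref{alg_global} runs in $O(\lambda(n+m)\log^4n)$ time. Any set it returns has rank at most $k$, contains a seed, and avoids $T_0$ and $q$ further vertices. It returns a set with high probability if there are sets $\emptyset\ne X^\circ\subseteq X^*$ such that:
\begin{enumerate}
\item $|X^*|\le n/2+c$ and $|X^*\sm X^\circ|\le c$;
\item every $x\in X^\circ$ has a seed $S\in\Sd(x)$ with $\rho(X^*\cup S)\le k$ and $(X^*\cup S)\cap T_0=\emptyset$.
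\end{enumerate}
\end{lemma}
\begin{proof}
There are $O(\log n)$ values of $\nu$. By Lemma~\ref{lem_local}, each costs $O(\lambda\vol(V)\log^3n)$ time, and a returned set has the stated properties.

Consider the value of $\nu$ with $\vol(X^\circ)\le\nu<2\vol(X^\circ)$. With probability at least $\nu/(2\lambda\vol(V))$, a trial draws a vertex $x\in X^\circ$ and a seed $S$ as in (2). The set $X^*\cup S$ has at most $n/2+2c$ vertices, so $T$ avoids it with probability $\Omega(1)$. Moreover, $\wt_\nu(X^*\cup S)\le\vol(X^\circ)+2c\nu\le\gamma\nu$. By Lemma~\ref{lem_local}, a trial thus succeeds with probability $\Omega(\nu/(\lambda\vol(V)))$. With high probability, one of the independent trials succeeds.
\end{proof}

\subsection{The full algorithm}

\begin{theorem}\label{th_main}
Fix $k\ge1$ and $q\ge2$. There is a randomized algorithm that runs in $O((n+m)\log^{q+3}n)$ time and, with high probability, does one of the following:
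\begin{enumerate}
\item it returns a cut of rank at most $k$ with at least $q$ vertices on each side;
\item it correctly reports that every cut of rank at most $k$ has a side with fewer than $q2^{kq}$ vertices.
\end{enumerate}
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg_seeds}, and then Algorithm~\ref{alg_global} with $T_0=\emptyset$ and $c=q2^{kq}$. By Lemma~\ref{lem_seeds_time} we have $\lambda=O(\log^{q-1}n)$, which gives the running time. A returned cut has at least $q$ vertices on each side.

Suppose that some cut of rank at most $k$ has at least $c$ vertices on each side. Let $X^*$ be its smaller side, and let $X^\circ$ be the set of the vertices of $X^*$ that have a seed fitting $X^*$. By Lemma~\ref{lem_seeds}, $|X^*\sm X^\circ|<c$, so $X^\circ$ is not empty. Lemma~\ref{lem_global} then shows that a cut is returned with high probability.
\end{proof}

For every $\varepsilon>0$, the running time is at most $f(k,q,\varepsilon)(n+m)n^\varepsilon$ for a computable function $f$. In particular, the algorithm is fixed-parameter tractable in $k$ and $q$. Applying it recursively gives a rank-$k$ counterpart of the decomposition of a graph into prime graphs.

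\begin{corollary}\label{cor_decomp}
Fix $k\ge1$ and let $q=2k+1$. In $O(n(n+m)\log^{2k+4}n)$ time and with high probability, we can decompose a graph along cuts of rank at most $k$, as in~\eqref{eq_glue}, into at most $n$ induced subgraphs. In each of them, every cut of rank at most $k$ has a side with fewer than $q2^{kq}$ vertices.
\end{corollary}
\begin{proof}
Whenever Theorem~\ref{th_main} returns a cut $(X,Y)$, we find $X_0$ and $Y_0$ among representatives of the classes of the two sides, in linear time. We then recurse on $G[X\cup Y_0]$ and $G[Y\cup X_0]$. The quantity ``number of vertices minus $2k$'' is positive for both graphs, and its sum over the two is at most its value for $G$. So there are at most $n$ final graphs and at most $2n$ calls.
\end{proof}

\subsection{The need for two thresholds}

\begin{proposition}\label{prop_hard}
Deciding whether a graph has a cut of rank at most $k$ with at least $q$ vertices on each side is $\mathsf{W[1]}$-hard, with $k+q$ as the parameter.
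\end{proposition}
\begin{proof}
We reduce from the problem of finding a clique of size $k+1$ in a graph $H$, which is $\mathsf{W[1]}$-hard~\cite{DF95}. Let $b=\binom{k+1}2$, $\mu=k+b+1$ and $q=\mu b$. After adding isolated vertices, we may assume that $|V(H)|\ge 2k+2+q$. The graph $G$ has the vertices of $H$, with no edges between them. For each pair $\{u,v\}\subseteq V(H)$, it has new vertices adjacent exactly to $u$ and $v$: there are $\mu$ of them if $uv\in E(H)$, and one otherwise. The new vertices of the pairs of a $(k+1)$-clique form a set of size $q$ and rank $k$.

Conversely, take a cut of rank at most $k$ with at least $q$ vertices on each side. Let $X$ be a side such that $U=X\cap V(H)$ contains at most half of $V(H)$. If $|U|>k$, then $k+1$ disjoint pairs cross the cut. They yield an induced matching of $k+1$ crossing edges, which is impossible. So $|U|\le k$.

Let $W$ be the set of new vertices. Since $G$ is bipartite,
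\[
\rho(X)=\rho(U,W\sm X)+\rho(W\cap X,V(H)\sm U).
\]
Every $u\in U$ has a neighbour in $W\sm X$ whose other neighbour is outside $U$, since otherwise the second term would be at least $|V(H)|-|U|>k$. So the first term equals $|U|$. Let $F$ be the set of the pairs that have a new vertex in $X$, and let $s$ be the rank of their incidence vectors. The second term is at least $s-|U|$, so $s\le k$. Hence $|F|\le b$, with equality only if $F$ consists of all pairs of a set of $k+1$ vertices. If fewer than $b$ pairs of $F$ were edges of $H$, we would have $|X|\le k+b+\mu(b-1)<q$. So $F$ is the edge set of a $(k+1)$-clique of $H$.
\end{proof}

\section{Computing a homogeneous pair}\label{sec_pairs}

\begin{definition}[\cite{CS87}]
A \emph{homogeneous pair} consists of disjoint non-empty sets $Q_1$ and $Q_2$ with $|Q_1\cup Q_2|\ge3$ and $|V\sm(Q_1\cup Q_2)|\ge2$, such that, for $i=1,2$, every vertex outside $Q_1\cup Q_2$ is adjacent to all of $Q_i$ or to none of it.
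\end{definition}

We identify the pair with $X=Q_1\cup Q_2$. So we look for a set $X$ with at most two classes, $|X|\ge3$ and $|V\sm X|\ge2$. Let $G^+$ be obtained from $G$ by adding a vertex $\omega$ adjacent to all of $V$, and let $\rho^+$ be its cut-rank function.

\begin{lemma}\label{lem_apex}
A set $X\subseteq V$ has at most two classes in $G$ if and only if $\rho^+(X)\le2$.
\end{lemma}
\begin{proof}
Every row of $X$ has a $1$ in the column $\omega$. A space of dimension at most two over $\mathrm{GF}(2)$ contains at most two vectors with a $1$ in a given coordinate. Conversely, a matrix with at most two distinct rows has rank at most two.
\end{proof}

To close the gap of Theorem~\ref{th_main} in this case, we need seeds even when one side is very small. We first remove three simple situations. A \emph{splitter} of two vertices is a third vertex adjacent to exactly one of them.

\begin{lemma}\label{lem_easy}
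Let $n\ge6$. In $O((n+m)\log n)$ time, we can find a homogeneous pair or establish that:
\begin{enumerate}
\item[(a)] any two vertices have at least two splitters;
\item[(b)] no vertex is isolated or universal;
\item[(c)] no two vertices have all the other vertices as splitters.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u,u'$ violate (a), take $X=\{u,u',z\}$, where $z$ is their splitter or, if they have none, any other vertex. If $y$ violates (b), take $X=V\sm\{y,y'\}$ for any $y'\ne y$. If $y,y'$ violate (c), take $X=V\sm\{y,y'\}$.

Up to exchanging $u$ and $u'$, a violation of (a) means that $N(u')$ equals $N(u)$ or $N(u)\sm\{z\}$ for some $z\in N(u)$, or that the same holds for the closed neighbourhoods. A violation of (c) means that $N(y)=V\sm N(y')$ or $N[y]=V\sm N[y']$. All these equalities are found by sorting $O(n+m)$ fingerprints.
\end{proof}

\begin{lemma}\label{lem_inside}
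Assume (a) and $n\ge6$. In $O(m+n\log^4n)$ time, we can find a homogeneous pair or assign $O(\log^2n)$ triples of vertices to each vertex $x$, with the following property. Every homogeneous pair $X$ contains a triple assigned to one of its vertices.
\end{lemma}
\begin{proof}
We use items with $\ell=2$. Start from the family of all singletons, and perform three \emph{passes}. A pass builds the trie of the current sets of size at most two, and adds $K+z$ to the family for every such set $K$ and every hint $z\notin K$ for $K$. Each set is assigned to the vertex from which it was grown. By Lemma~\ref{lem_trie}, a vertex receives $O(\log n)$ sets of size two and $O(\log^2n)$ triples, within the stated time.

In the third trie we also look for a leaf carrying two items $(K,(a_1,a_2),\beta)$ and $(K',(a'_1,a'_2),\beta')$ with $a_1\ne a_2$ and $K'\not\subseteq K$. One scan of each leaf suffices. If such items exist, then $K\cup K'$ is a homogeneous pair. Indeed, it has three or four vertices, and $a_i$ agrees with $a'_i$ outside it. If $a'_1\ne a'_2$, each of its vertices is therefore equivalent to $a_1$ or $a_2$. If $a'_1=a'_2$, then $a_1$, $a_2$ and $a'_1$ are equivalent, and at most one other vertex remains.

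Suppose that there is no such leaf. Let $X$ be a homogeneous pair, and suppose for a contradiction that no triple of the family lies in $X$. Choose distinct $X$-equivalent vertices $x$ and $x'$. We apply Lemma~\ref{lem_hint} once in each pass.

In the first pass, take $\{x\}$ and $\{x'\}$. By (a), their strings cannot be equal. So, up to exchanging $x$ and $x'$, the family receives a set $\{x,z\}$ with $z\in X\sm\{x,x'\}$.

In the second pass, take $\{x,z\}$ with the list $(x,x)$, and $\{x'\}$ with the list $(x',x')$. Equal strings would leave $z$ as the only possible splitter of $x$ and $x'$, contrary to (a). As no triple inside $X$ is created, the family receives a set $\{x',z'\}$ with $z'\in X\sm\{x,z,x'\}$.

In the third pass, take the disjoint sets $\{x,z\}$ and $\{x',z'\}$. If $z$ and $z'$ are $X$-equivalent, use the lists $(x,z)$ and $(x',z')$. Otherwise, since $X$ has at most two classes, one of $z$ and $z'$ is equivalent to $x$ and $x'$. By symmetry we may assume it is $z$, and we use the lists $(x,z)$ and $(x',x')$. A hint would create a triple inside $X$, and equal strings would give a leaf of the excluded kind. This is a contradiction.
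\end{proof}

\begin{lemma}\label{lem_outside}
Assume (a), (b) and (c). In $O(m+n\log^3n)$ time, we can assign $O(\log n)$ sets of two vertices to each vertex, with the following property. For every homogeneous pair $X$, at least one vertex of $Y=V\sm X$, and all but at most four of them, are assigned a subset of $Y$.
\end{lemma}
\begin{proof}
Assign to $y$ the sets $\{y,z\}$, where $z\ne y$ is a hint for $\{y\}$ in the trie of all singletons. If $y$ has at most three neighbours, also assign $\{y,z\}$ for each neighbour $z$. If it has at most three non-neighbours, do the same for them.

In $X$, a vertex of $Y$ has one of the neighbourhoods $\emptyset$, $Q_1$, $Q_2$ and $X$. So $Y$ has at most four classes. By Lemma~\ref{lem_hint} and (a), of any two $Y$-equivalent vertices, at least one is assigned a subset of $Y$. This proves the lemma unless all classes of $Y$ are singletons, in which case $|Y|\le4$. In that case, by (c) and since $|Y|\ge2$, some $y\in Y$ has the neighbourhood $\emptyset$ or $X$ in $X$. Then either all the neighbours of $y$, or all its non-neighbours, lie in $Y$. There are at most three of them and, by (b), at least one.
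\end{proof}

\begin{theorem}\label{th_pairs}
There is a randomized algorithm that runs in $O((n+m)\log^6n)$ time and, with high probability, returns a homogeneous pair or correctly reports that there is none.
\end{theorem}
\begin{proof}
We apply Lemmas~\ref{lem_easy} and~\ref{lem_inside}, and stop if they find a pair. Otherwise we run Algorithm~\ref{alg_global} twice on $G^+$, with $k=2$ and $c=3\cdot2^6$.

In the first run, $T_0=\{\omega\}$ and $q=2$. The seeds are the triples of Lemma~\ref{lem_inside}, together with the seeds that Algorithm~\ref{alg_seeds} computes in $G$ with its size parameter equal to $3$. By Lemma~\ref{lem_apex}, any returned set is a homogeneous pair. Suppose that $G$ has a homogeneous pair $X^*$ with $|X^*|\le n/2$. If $|X^*|\le c$, then Lemma~\ref{lem_inside} gives a vertex $x\in X^*$ with a seed inside $X^*$, and we take $X^\circ=\{x\}$. If $|X^*|>c$, we take for $X^\circ$ the vertices of $X^*$ with a seed that fits $X^*$ in $G$. By Lemma~\ref{lem_seeds}, fewer than $c$ vertices are left out. Adding such a seed to $X^*$ leaves at most two classes. In both cases the conditions of Lemma~\ref{lem_global} hold.

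In the second run, $T_0=\emptyset$ and $q=3$. The seeds are the sets of Lemma~\ref{lem_outside}, each with $\omega$ added. If a set $W$ is returned, then $V\sm W$ is a homogeneous pair, by Lemma~\ref{lem_apex} and the symmetry of $\rho^+$. Suppose that $G$ has a homogeneous pair $X$ with $|X|>n/2$. By Lemma~\ref{lem_outside}, the conditions of Lemma~\ref{lem_global} hold for $X^*=(V\sm X)+\omega$, with $X^\circ$ the set of its vertices that have a seed inside $X^*$.

So if a homogeneous pair exists, one is found with high probability. Both runs have $\lambda=O(\log^2n)$, which gives the running time.
\end{proof}

\section{Conclusion and perspectives}

Finding a cut of any fixed rank with two large sides, in the sense of Theorem~\ref{th_main}, is only polylogarithmically slower than finding a module or a split. Our algorithms are Monte Carlo, and their constants are very large because of the automata of Lemma~\ref{lem_word}. Replacing that lemma by linear algebra on the certificate might give a polynomial dependence on $k$, and perhaps a practical algorithm for homogeneous pairs. We also do not know whether the threshold $q2^{kq}$ can be made linear in $q$.

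At rank one, the whole decomposition is computed in linear time, whereas Corollary~\ref{cor_decomp} spends near-linear time on each cut. The main question left open is whether that decomposition can be computed in near-linear total time.

Finally, our results do not cover $2$-joins. Their definition prescribes the pattern of the cut, and not only its rank, and Lemma~\ref{lem_tight} does not take such a pattern into account. The seeds of Section~\ref{sec_seeds} fit any cut of small rank, so they may still help to improve on the $O(n^2m)$ bound for that problem.

\end{document}
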